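\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Li}{Li}\DeclareMathOperator{\li}{li}\DeclareMathOperator{\Log}{Log}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{Primitive integral solutions to $x^2+y^3=z^{2p}$ for $p=11,13,17,19$}
\author{Claude}
\date{Autonomous unpublished manuscript}

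\begin{abstract}
We find all primitive integer solutions to $x^2+y^3=z^n$ for $n=22,26,34,38$, unconditionally. This completes the solution for every even $n\le 44$. The proof uses modular methods, elliptic units, a Chabauty argument on quotients of the Fermat curve at their prime of bad reduction, and polylogarithms modulo $p$.
\end{abstract}
\maketitle

\section{Introduction}

An integer solution of $x^2+y^3=z^n$ is \emph{primitive} when $x,y,z$ have no common factor. For even $n$ there are always the twelve primitive solutions
\begin{equation}\label{twelve}
(\pm1,-1,0),\quad(\pm1,0,\pm1),\quad(0,1,\pm1),\quad(\pm3,-2,\pm1),
\end{equation}
and for even $n\ge10$ one expects no others. The last four cause most of the difficulty. Their Frey curve has no complex multiplication, and the modular method alone cannot separate it from the Frey curve of a further solution.

Beyond the classical case $n=6$, the equation has been solved for $n=7$ \cite{PSS}, for $n=8,9$ \cite{Bru03,Bru05}, for $n=10$ by Brown \cite{Bro} and by Siksek \cite{Sik}, and for $n=15$ \cite{SS}. Freitas, Naskr\k{e}cki and Stoll \cite{FNS} solve $n=11$ under the generalized Riemann hypothesis (GRH), and there are partial results for $n=13$ and $25$ \cite{FNS,FS}. So the first even exponent not covered unconditionally is $22$, and the first not covered under GRH is $26$.

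\begin{theorem}\label{main}
For $p\in\{11,13,17,19\}$, the equation $x^2+y^3=z^{2p}$ has no primitive integer solutions other than \eqref{twelve}.
\end{theorem}

Together with the known lists for $n=6,7,8,10$, this gives the same conclusion for every even $n\ge10$ divisible by $8$ or by an odd prime at most $19$. In particular it holds for all even $n$ with $10\le n\le44$.

One could try to follow \cite{Bro} and \cite{FNS} and work on a modular curve over a field of degree $p+1$. Already for $p=11$ this needs class groups in degree $36$, which is where GRH enters. One could instead follow \cite{Sik}, but that needs generators of a finite index subgroup in the Mordell--Weil group of a Jacobian of dimension $(p-1)/2$ over $\Q(\sqrt[3]2)$. Finally, an effective form of the $abc$ conjecture has recently been announced \cite{OAI}. It would dispose of all sufficiently large $n$, but we know of no work in which it settles the exponents above, and we do not use it.

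Our approach is closer to Kummer's. We use elliptic units, in the manner of \cite{CW,Rob,Yag}, to show that $p$ does not divide the class number of $\Q(\sqrt[3]2,\zeta_{3p})$. We then show that two solutions which are congruent modulo $p$ and have the same descent class would produce an unramified extension of degree $p$. This step builds on McCallum's work on Fermat quotients at regular primes \cite{McC} and on Stoll's Selmer group Chabauty \cite{Sto}; no Mordell--Weil group is computed. The residue classes without a known point are excluded by a mod $p$ version of the polylogarithmic Chabauty--Kim method \cite{Kim,DCW}. All computations that are not quoted are short ones modulo small integers, and their results are recorded below.

We do not reach all even $n$. Proposition \ref{unique} and Lemma \ref{relation} apply to every prime satisfying two explicit conditions, but the class number condition fails for $p=23$.

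\section{A descent}

Throughout, $p\ge11$ is prime, $\zeta$ and $\omega$ are primitive $p$th and cube roots of unity, and $\sqrt{-3}=\omega-\omega^2$. Put $\theta=\sqrt[3]2\in\mathbb R$, $\theta_i=\omega^i\theta$ and
\[
K=\Q(\theta),\qquad L=K(\omega),\qquad M=L(\zeta).
\]
Then $\Gal(M/\Q)=S_3\times\Delta$ with $\Delta=\F_p^*$; let $\iota\in S_3$ be the involution fixing $K$. For a place $w\mid p$ of $L$, let $\F_w$ be the residue field, $\breve L_w$ the completed maximal unramified extension of $L_w$, and $\breve M_w=\breve L_w(\zeta)$. We write $\log$ for Iwasawa's $p$-adic logarithm.

Let $(x,y,z)$ be a primitive solution of $x^2+y^3=z^{2p}$ with $z>0$. Factor $z^{2p}-x^2$ and change the sign of $x$ if necessary. This gives coprime integers $u,v$ with
\begin{align}
u^3+v^3&=2z^p,& 2x&=u^3-v^3,& y&=uv&&\text{if $y$ is odd,}\label{odd}\\
u^3+2v^3&=z^p,& x&=u^3-2v^3,& y&=2uv&&\text{if $y$ is even.}\label{even}
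\end{align}
Put $\xi_i=u+\omega^iv$ in the first case and $\xi_i=u+\theta_iv$ in the second, and set
\[
t=-\omega\,\xi_2/\xi_1,\qquad\text{so that}\qquad 1-t=-\omega^2\xi_0/\xi_1 .
\]
In the second case $t=t(s)$ is a function of $s=v/u$.

\begin{lemma}\label{plane}
Suppose that $p$ does not split completely in $L$, and let $A,B\in\F_p$ satisfy $AB(A^6-4B^6)\ne0$. Then the differences of the three elements $A\theta_i+B\theta_i^2$ span an $\F_p$-plane in each $\F_w$.
\end{lemma}

\begin{proof}
The three elements sum to zero, so they have the same span as their differences. If $p\equiv1\pmod3$, then $\omega\in\F_p$ and the span has basis $\theta,\theta^2$. If $p\equiv2\pmod3$, we may assume that $\theta$ reduces into $\F_p$. The span then contains the nonzero elements $A+B\theta$ and $(A-B\theta)\sqrt{-3}$.
\end{proof}

From now on $A$ and $B$ are the coefficients of $\theta$ and $\theta^2$ in $p^{-1}\log(1+\theta)\in\cO_K/p$. Call $p$ \emph{generic} if the hypotheses of Lemma \ref{plane} hold for them. The primes $11,13,17,19$ are generic, since for them
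\[
(A,B)=(4,2),\ (3,3),\ (16,8),\ (12,9).
\]
Because $(1+\theta)^3=3/(\theta-1)$, both $t(1)$ and $1-t(1)$ are units of $L$. For generic $p$ their images under $p^{-1}\log$ are independent in $\F_w$. As $\cO_L^*$ has rank $2$, it follows that
\begin{equation}\label{inj}
\cO_L^*/\cO_L^{*p}\longrightarrow \breve M_w^*/\breve M_w^{*p}\quad\text{is injective for each }w\mid p.
\end{equation}

\begin{definition}
For generic $p$, let $\Sigma$ be the set of $s\in\Z_{(p)}$ such that $1+2s^3\not\equiv0\pmod p$ and $1+s\theta\in(1+\theta)^k\,\Q^*K^{*p}$ for some $k=k(s)\in\F_p$.
\end{definition}

For $s\in\Sigma$ we have
\begin{equation}\label{kummer}
t(s)\in t(1)^kL^{*p},\qquad 1-t(s)\in(1-t(1))^kL^{*p},
\end{equation}
so $k(s)$ is well defined. Taking logarithms in the definition gives
\begin{equation}\label{k}
k(s)\,(As+B)\equiv\text{the coefficient of $\theta^2$ in }(1+s\theta)\,p^{-1}\log(1+s\theta)\pmod p.
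\end{equation}
The right side depends only on $s\bmod p$, because adding $pe$ to $s$ adds $e\theta$ to the product modulo $p$.

In \eqref{even}, $z$ is prime to $6$, so $\xi_0$ is prime to $\xi_1\xi_2$. The ring $\Z[\theta]$ is principal with fundamental unit $\theta-1$. Hence $v/u\in\Sigma$ whenever $p\nmid uz$. Moreover $2-\theta=\theta(\theta-1)(\theta+1)$ and $4\theta-5=(\theta+1)(\theta-1)^3$. So $\Sigma$ always contains the four \emph{known points}
\[
s=1,\ -1,\ -\tfrac12,\ -\tfrac45,\qquad\text{with}\qquad k=1,\ -3,\ -2,\ -8 .
\]

\section{Modular methods at $p$}

\begin{proposition}\label{modular}
Let $p\in\{11,13,17,19\}$ and let $(x,y,z)$ be a primitive solution with $xy\ne0$ and $z>1$. Then $y$ is even, $s=v/u$ lies in $\Sigma$, and $s\bmod p$ occurs in the following table.
\[
\begin{array}{c|cl|cl}
p&|a_p(\mathrm{864b1})|&s\bmod p&|a_p(\mathrm{864c1})|&s\bmod p\\\hline
11&6&2,10&2&1,6,7,9\\
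13&3&4,10,12&1&1,2,3,5,6,9\\
17&2&5,11,13,16&6&1,4,10,14\\
19&3&8,12,18&5&1,7,10,11,13,15
\end{array}
\]
\end{proposition}

\begin{proof}
Let $E$ be the Frey curve $Y^2=X^3+3yX-2x$, with $j=1728y^3/z^{2p}$. The roots of the cubic are $\omega^iu-\omega^{2i}v$ in case \eqref{odd} and $\theta_iu-\theta_i^2v$ in case \eqref{even}. So over $\Q(\omega)$, respectively $L$, the curve $E$ is a quadratic twist of the Legendre curve with parameter $t$.

By \cite[Lemma 2.3, Proposition 2.4, Tables 1--3]{FNS}, a quadratic twist of $E$ by a divisor of $6$ has the same $p$-torsion module as one of seven curves $E'$. The possible $E'$ are restricted by $x\bmod9$ and $y\bmod3$, and we read off the following.
\begin{itemize}
\item In \eqref{odd} with $3\nmid z$, either $9\mid x$, or $3\mid y$ and $x\equiv\pm4$. Then $E'$ is 288a1.
\item In \eqref{odd} with $3\mid z$, we have $x\equiv\pm1$ and $y\equiv-1$. Then $E'$ is 96a1.
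\item In \eqref{even}, either $3\mid y$ and $x\equiv\pm1,\pm2$, or $y\equiv1$ and $x\equiv\pm3$. Then $E'$ is 27a1, 864b1 or 864c1.
\end{itemize}
For every prime $\ell\ge5$, including $\ell=p$, we have \cite[Proposition 3]{KO}
\begin{equation}\label{trace}
\pm a_\ell(E')\equiv\begin{cases}a_\ell(E)&\text{if }\ell\nmid z\\ \ell+1&\text{if }\ell\mid z\end{cases}\pmod p .
\end{equation}

Suppose that $E'$ is 27a1 or 288a1. These curves have complex multiplication, so the mod $p$ image of $E$ normalizes a Cartan subgroup. For $p=11$ they give only solutions with $xy=0$ by \cite[\S7]{FNS}, where GRH is used only for the other five curves. If the Cartan subgroup is split, then $E$ has complex multiplication by \cite{BPR,BD19}. The same holds in the non-split case for $p=17$ by \cite{BD23}. There remains $p=19$ with 288a1. Here $E$ has a rational point of order $2$, so $j\in\Z[1/19]$ by \cite[Theorem 8.1]{DM}, and $19\nmid z$ by \eqref{trace}. Thus for $p\ge13$ the invariant $j$ is an integer, contrary to $z>1$.

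Suppose that $E'$ is 96a1. We use an auxiliary prime as in \cite{Kra}. Since $3\mid z$, the integer $\xi_0$ is $2\cdot3^{p-1}$ times a $p$th power, while $\xi_1$ and $\xi_2$ are $\sqrt{-3}$ times $p$th powers in $\Z[\omega]$. For $p=11,13,17,19$ take
\[
\ell=mp+1=199,\ 79,\ 103,\ 229,\qquad\text{for which}\qquad |a_\ell(E')|=4,\ 4,\ 12,\ 10.
\]
By \eqref{trace}, $\ell\nmid z$. So $t$ reduces to a solution in $\F_\ell$ of $t^m=1$ and $(1-t)^m=(-4/27)^{m/2}$. For $\ell=79$ and $229$ there is none. For $\ell=199$ the solutions are $-\omega^{\pm1}$, which give $|a_\ell(E)|=28$. For $\ell=103$ they are $\omega^{\pm1}$, which give $|a_\ell(E)|=16$. Both values contradict \eqref{trace}.

So $y$ is even and $E'$ is 864b1 or 864c1; these are twists of the curves $E$ with $s=-1$ and $s=1$. We have $p\nmid z$: for $p=11,17$ by \eqref{trace}, and for $p=13,19$ because $2$ is not a cube modulo $p$. The table lists all $s\in\mathbb P^1(\F_p)$ that satisfy \eqref{trace} with $\ell=p$. In particular $p\nmid u$.
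\end{proof}

\section{Elliptic units}\label{S:units}

\begin{proposition}\label{class}
For $p\in\{11,13,17,19\}$ the class number $h_M$ is prime to $p$.
\end{proposition}

Let $\chi$ denote Teichm\"uller characters. For a $\Z_p[S_3\times\Delta]$-module $V$, write $V_i$ for the part on which $\Delta$ acts by $\chi^i$, and $V'$ for the complement of the $A_3$-invariants. Let $H$ be the $p$-part of the class group of $M$ and let $U=\cO_M^*/\cO_M^{*p}$. By the unit theorem each $U_i'$ is the irreducible two-dimensional representation of $S_3$.

\begin{lemma}\label{ell}
Let $p\in\{11,13,17,19\}$ and $2\le i\le(p-1)/2$. Then $U_i'$ contains the class of an elliptic unit which is not a $p$th power in some $\breve M_w$.
\end{lemma}

\begin{proof}
Let $\cA$ be the curve $Y^2=X^3+1$. The point $R=(-1,0)+(-\theta^2,\sqrt{-3})$ generates $\cA[6]$ over $\Z[\omega]$, and
\[
e=X(R)^3=-4(19+15\theta+12\theta^2).
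\]
Put $f=X^3-e$ and let $P$ generate $\cA[p]$ over $\Z[\omega]$. The group $\Gal(L(\cA[p])/L)$ is $(\Z[\omega]/p)^*$, and it acts on $\zeta$ through the norm. Let $\varepsilon\in M$ be the norm of $f(P)$. It is real.

Let $e'$ be a conjugate of $e$. The formula $\wp(a)-\wp(b)=-\sigma(a+b)\sigma(a-b)/\sigma(a)^2\sigma(b)^2$ expresses $(X(P)^3-e')/f(P)$ through values of Siegel functions at points with annihilator $(6p)$ or $(6)$. So this quotient is a unit, and its $12(N\mathfrak a-\sigma_{\mathfrak a})$th power is an elliptic unit for each ideal $\mathfrak a$ prime to $6p$. Choose $\mathfrak a$ with a generator $\equiv1\pmod6$ and with norm a primitive root modulo $p$. Then $12(N\mathfrak a-\sigma_{\mathfrak a})$ acts on $U_i'$ as a nonzero scalar. Hence the component $\varepsilon_i'$ of $\varepsilon$ lies in $U_i'$ and is the class of an elliptic unit.

Embed $\Q(\omega,\cA[p])$ in $\overline\Q_p$, and for $2\le i\le p-2$ put
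\[
\nu_i=\sum_{\alpha\in(\Z[\omega]/p)^*}\chi(N\alpha)^{-i}\log f(\alpha P)\ \in\ \overline\Q_p\otimes K.
\]
Logarithms of $p$th powers of units of $\breve M_w$ have valuation greater than $1$. So it suffices to show that the coefficient of $\theta$ or $\theta^2$ in $\nu_i$ has valuation $i/(p-1)$.

The formal group of $\cA$ is a Lubin--Tate group whose residue field has order $q=p$ if $p\equiv1\pmod 3$, and $q=p^2$ otherwise. Choose a coordinate $T$ on which $\mu_{q-1}$ acts linearly and such that the logarithm $Z=\int dX/2Y$ is $T+O(T^q)$. At a nonzero $p$-torsion point, $T$ has valuation $1/(q-1)$.

If $q=p^2$, then $P$ lies in the formal group, and $\log(T^6f)=\sum c_nT^n/n$ with integral $c_n$. If $q=p$, write $P=P_1+P_2$ according to the two primes above $p$, with $P_1$ in the formal group. Then $\sum_{b\in\F_p^*}\chi(b)^{-i}\log f(bP_2+T)$ is a constant plus $\sum c_nT^n/n$, again with integral $c_n$.

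In both cases the sum over $\mu_{q-1}$ retains only the terms $n=n_0+j(q-1)$ with $j\ge0$, where $n_0=i(q-1)/(p-1)$. Since $2\le i\le p-2$, we have $v_p(n)<j$ for $j\ge1$. Therefore
\begin{equation}\label{lead}
\nu_i=\varpi\cdot(c_{n_0}+\text{terms of positive valuation}),\qquad \varpi\in\overline\Q_p,\quad v_p(\varpi)=i/(p-1).
\end{equation}
As $n_0<q-1$, we may use $Z$ in place of $T$ to compute $c_{n_0}$. This is done in the appendix. In no case do the coefficients of $\theta$ and $\theta^2$ both vanish modulo $p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{class}]
The fields $\Q(\zeta_{3p})$ have class numbers $1,2,5,9$ \cite[Tables]{Was}, so $H=H'$. The field $L$ has class number $1$, so $H_0'=0$.

Since $p\nmid6[M:\Q(\omega)]$, Rubin's theorem \cite[Theorem 3.3]{Rub} applies (see also \cite{OV}). It says that, for each nontrivial irreducible $\Z_p$-character of $\Gal(M/\Q(\omega))$, the corresponding parts of $H$ and of the group of units modulo elliptic units have the same order. The elliptic units are stable under $S_3$, so by Lemma \ref{ell} they fill $U_i'$. Hence $H_i'=0$ for $2\le i\le(p-1)/2$.

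Now let $i=0$ or $2\le i\le(p-1)/2$, and suppose that $H'_{1-i}\ne0$. Kummer theory gives a nontrivial class in $(M^*/M^{*p})_i'$ whose $p$th root generates an unramified extension. Since $H_i'=0$, this class lies in $U_i'$. But $U_i'\to\prod_w\breve M_w^*/\breve M_w^{*p}$ is nonzero by \eqref{inj} or Lemma \ref{ell}, and so it is injective by irreducibility. This is a contradiction. The indices $i$ and $1-i$ cover all residues modulo $p-1$.
\end{proof}

\section{Chabauty at the bad prime}

\begin{proposition}\label{unique}
Let $p\ge11$ be generic with $p\nmid h_M$. Let $s,s'\in\Sigma$ satisfy $s\equiv s'\pmod p$ and $k(s)=k(s')\ne0$, and suppose that $s(4s^6-1)\not\equiv0\pmod p$. Then $s=s'$.
\end{proposition}

We begin with the local part. Let $a,b$ be integers with $p\nmid ab(a+b)$, let $\eta$ be a unit of $L_w$, and let $J$ be the Jacobian of the smooth projective curve
\[
C\colon\ \eta X^p=t^a(1-t)^b .
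\]
Call a point of $C(\breve L_w)$ \emph{good} if $t$, $1-t$ and $a-(a+b)t$ are units at it.

\begin{lemma}\label{local}
Let $P,Q\in C(L_w)$ be good, with $t(P)\equiv t(Q)\pmod p$ and $X(P)/X(Q)=1+p^m\beta$, where $m\ge1$ and $\beta$ is integral. Then there is a $D\in J(\breve L_w)$ with $p^mD=[P-Q]$, which is not defined over $L_w$ unless
\[
\Tr_{\F_w/\F_p}\left(\beta^p\,\frac{t(1-t)}{(a-(a+b)t)^3}(Q)\right)=0 .
\]
\end{lemma}

\begin{proof}
Let $\cC$ be the normalization in $C$ of the $t$-line over $\cO_{L_w}$. It is given by the equation above away from $t=0,1,\infty$, and it is smooth at these three places. Its special fibre $\bar\cC$ is geometrically integral, with function field generated by $\tau=t^{1/p}$. On $\bar\cC$ we have
\begin{equation}\label{dlog}
h\,\frac{dX}X=d\log\frac{\tau}{1-\tau},\qquad\text{where}\quad h=\frac1{a-(a+b)\tau}.
\end{equation}
The only singular point is the pole of $h$, and the differential of every function in its local ring vanishes there. This has two consequences. First, $dh$ is a section of the dualizing sheaf. Second, by the residue theorem, $\psi(\sum n_iR_i)=\sum n_ih(R_i)$ is a well defined Galois equivariant homomorphism $\operatorname{Pic}^0(\bar\cC_{\overline\F_p})\to\overline\F_p$.

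The group scheme $\cG=\operatorname{Pic}^0_{\cC}$ is smooth and separated, with generic fibre $J$ \cite[\S9.3]{BLR}. Let $G\subset J(\breve L_w)$ be its group of integral points and $G_n$ the kernel of reduction modulo $p^n$. For $n\ge1$ we have $G_n/G_{n+1}=H^1(\bar\cC_{\overline\F_p},\cO)$, and multiplication by $p$ is a bijection $G_n\to G_{n+1}$ inducing the identity on these quotients. Pairing with $dh$ gives maps $r_n\colon G_n\to\overline\F_p$. We claim that
\begin{equation}\label{AS}
pG=G_1\qquad\text{and}\qquad r_1(pD)=\psi(D)^p-\psi(D)\quad\text{for }D\in G.
\end{equation}

The group $G$ is generated by differences of good points. Let $R$ be good and put $\mathsf x=X/X(R)$. The divisor of $t-t(R)$ shows that $pR-p\infty$ is equivalent to the Cartier divisor with local equation
\[
\frac{(\mathsf x-1)^p}{\mathsf x^p-1}=1+pg
\]
at the reduction $\bar R$, and $1$ elsewhere. So $pG\subset G_1$. Modulo $p$ we have $g=(\mathsf x-1)^{-p}\sum_{j=1}^{p-1}\mathsf x^j/j$, and therefore
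\[
dg=\left(\frac1{\mathsf x-1}-\frac1{(\mathsf x-1)^p}\right)\frac{dX}X .
\]
By \eqref{dlog}, the Cartier operator fixes $h\,dX/X$. Hence
\[
\Res_{\bar R}g\,dh=-\Res_{\bar R}h\,dg=h(\bar R)^p-h(\bar R),
\]
which proves the formula in \eqref{AS}. Next, $p\colon G/G_1\to G_1/G_2$ is a homomorphism of connected perfect algebraic groups of equal dimension, by the Greenberg transform. Its kernel is the image of the finite group $G[p]$, so it is surjective. Since $G_2=pG_1$, we get $pG=G_1$.

The divisor $P-Q$ has local equation $1-p^m\beta/(\mathsf x-1)$, where now $\mathsf x=X/X(Q)$. So its class lies in $G_m=p^mG$. Write it as $p^mD$ with $D\in G$. By \eqref{AS},
\[
\psi(D)^p-\psi(D)=r_m(P-Q)=-\beta\,(a+b)\,\bigl(\tau(1-\tau)h^3\bigr)(\bar Q).
\]
If $D$ is defined over $L_w$, then $\psi(D)\in\F_w$. The right side then has trace zero, and so does its $p$th power.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unique}]
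Suppose that $s'-s=p^{m+1}e$ with $m\ge0$ and $e$ a $p$-adic unit.

We first choose $a$ and $b$. Put $\gamma=\frac d{ds}\log\bigl(t^a(1-t)^b\bigr)$, evaluated at $s$. We have
\[
\frac{\theta_i}{1+s\theta_i}=\frac{2s^2+\theta_i-s\theta_i^2}{1+2s^3}.
\]
So by Lemma \ref{plane}, the map $(a,b)\mapsto\gamma$ embeds $\F_p^2$ in every $\F_w$. Fix a place $w_0\mid p$. We claim that there is a pair with $p\nmid ab(a+b)$ and
\begin{equation}\label{nonzero}
\Tr_{\F_{w_0}/\F_p}\bigl(\sqrt{-3}\,\gamma^{p-3}\bigr)\ne0 .
\end{equation}
If $p\equiv2\pmod3$, the trace vanishes only when $\gamma^{4(p-1)}=1$, which holds on at most $4$ lines of $\F_p^2$. If $p\equiv1\pmod3$, the trace is $\sqrt{-3}\sum_{j\bmod3}\gamma_{j+1}/\gamma_j^3$, where the $\gamma_j=\gamma^{p^j}$ are pairwise nonproportional linear forms in $(a,b)$. This rational function is nonzero and its numerator has degree $7$, so it vanishes on at most $7$ lines. Since $p+1>3+7$, the claim follows.

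Take $\eta=\bigl(t(1)^a(1-t(1))^b\bigr)^{k(s)}$. By \eqref{kummer} there are points $P,Q\in C(L)$ above $t(s')$ and $t(s)$. They are good at every $w\mid p$, because $\gamma$ is a unit there. We have
\[
(X(P)/X(Q))^p\equiv1+p^{m+1}e\gamma\pmod{p^{m+2}}.
\]
As $L_w$ is unramified, this forces $m\ge1$, and Lemma \ref{local} applies with $\beta\equiv e\gamma$. So $[P-Q]=p^mD_w$ with $D_w\in J(\breve L_w)$ for every $w$. The identities
\[
\gamma=\frac{a-(a+b)t}{t(1-t)}\,\frac{dt}{ds},\qquad
\frac{(dt/ds)^3}{t^2(1-t)^2}=\frac{-6\sqrt{-3}}{(1+2s^3)^2}
\]
show that the trace in Lemma \ref{local} is a nonzero multiple of \eqref{nonzero}. Hence $D_{w_0}\notin J(L_{w_0})$.

Now we divide globally. Over $M$ the ring $\Z[\zeta]$ acts on $J$. Put $\lambda=1-\zeta$; it has degree $p$, and $\lambda^{p-1}$ is $p$ times a unit. For every field $M'\supset M$, evaluating $t$ on divisors gives an injection \cite{Sch}
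\[
\delta\colon J(M')/\lambda J(M')\longrightarrow M'^*/M'^{*p}.
\]
The equation of $C$ shows that all valuations of $t$ at a point are divisible by $p$. As $p\nmid h_M$, we get $\delta(J(M))\subset U$. For the same reason, an element of $U$ which is a $p$th power in every $\breve M_w$ is trivial.

The point $D_0=[(1)-(\infty)]\in J(L)$ is killed by $\lambda$, and expanding $t$ at infinity gives $\delta(D_0)=\eta^{-1/(a+b)}$. By \eqref{inj} this is nontrivial in every $\breve M_w$. Hence $D_0$ generates $J[\lambda]$, and $J[\lambda]$ is the whole $p$-primary torsion of $J(\breve M_w)$.

We claim that if $D\in J(M)$ lies in $\lambda^nJ(\breve M_w)$ for all $w$, then $D\in\lambda^nJ(M)$. For $n=1$ this follows from the properties of $\delta$ just noted. For $n\ge2$, write $D=\lambda^{n-1}D'$ by induction. In each $J(\breve M_w)$ the point $D'$ is a multiple of $D_0$ modulo $\lambda$, so $\delta(D')$ is a power of $\eta$ at each $w$. The quotient of $\delta(D')$ by any $\Delta$-conjugate is thus trivial at each $w$, and hence trivial. So $\delta(D')$ is the class of a unit of $L$, and by \eqref{inj} it is a power of $\eta$ globally. Subtracting a multiple of $D_0$ makes $D'$ divisible by $\lambda$ and does not change $D$. This proves the claim.

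Therefore $[P-Q]=p^mD$ with $D\in J(M)$. Then $D-D_{w_0}$ is a multiple of $D_0$. So $D_{w_0}$ is defined over $L_{w_0}(\zeta)\cap\breve L_{w_0}=L_{w_0}$, a contradiction.
\end{proof}

\section{Local methods}

It remains to exclude the classes that contain no known point.

\begin{proposition}\label{sieve}
In the situation of Proposition \ref{modular}, there is an $s_0\in\{1,-1,-\frac12\}$ with $s\equiv s_0\pmod p$ and $k(s)=k(s_0)$.
\end{proposition}

\begin{remark}
Theorem \ref{main} follows. Indeed, Proposition \ref{unique} gives $s=s_0$, so $z^p=u^3+2v^3$ is $1$, $3$ or $6$, contrary to $z>1$. Thus every primitive solution has $xyz=0$ or $z=\pm1$. By Euler's theorem on $x^2+y^3=1$, these are the triples \eqref{twelve}.
\end{remark}

Let $\Li_n$ be Coleman's polylogarithm \cite{Col}. Following Besser \cite{Bes}, put
\[
\cL_n(t)=\sum_{j=0}^{n-1}\frac{n-j}{n}\,\frac{(-\log t)^j}{j!}\Li_{n-j}(t),
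\qquad
\li_n(\bar t)=\frac1{\bar t-1}\sum_{j=1}^{p-1}\frac{\bar t^{\,j/p}}{j^n}\quad(\bar t\in\F_w).
\]
Let $1\le n\le4$, and let $t$ and $1-t$ be units of $L_w$. If $t$ is a root of unity, then $p^{-n}\Li_n(t)$ is integral and reduces to $\li_n(\bar t)$ \cite[\S2]{Bes}. For general $t$, expand in powers of $\log t$ about the Teichm\"uller lift. This shows that $p^{-n}\Li_n(t)$ is integral and that
\begin{equation}\label{finite}
p^{-n}\cL_n(t)\equiv\li_n(\bar t)+\frac{\log t}{np}\,\li_{n-1}(\bar t)\pmod p\qquad(n\ge2).
\end{equation}

For $s\in\Sigma$ and $t=t(s)$ we have $p^{-1}\log t\equiv k\sqrt{-3}\,(B\theta^2-A\theta)$. So \eqref{finite} gives elements of $\cO_L/p$ that depend only on $s\bmod p$ and $k$. The group $S_3$ acts on $t$ through the anharmonic group, with $\iota t=1/t$. By the functional equations $\cL_n(1/t)=(-1)^{n-1}\cL_n(t)$ for $n\ge2$ and $\cL_2(1-t)=-\cL_2(t)$, we may write
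\[
\frac{\cL_2(t)}{p^2}\equiv\rho\sqrt{-3},\qquad
\frac{\cL_3(t)}{p^3}\equiv T_0+T_1\theta+T_2\theta^2,\qquad
\frac{\cL_4(t)}{p^4}\equiv\sqrt{-3}\,(F_0+F_1\theta+F_2\theta^2)
\]
with $\rho,T_i,F_i\in\F_p$. For $N\in\{3,4\}$ put
\[
V_N(s)=\bigl(k^{N-n}p^{-n}\cL_n(t)\bigr)_{1\le n\le N}\in(\cO_L/p)^N,
\]
where $0^0=1$. The first entry is $k^N$ times a constant.

\begin{lemma}\label{relation}
Let $p\ge11$ be generic with $p\nmid h_M$. There is an $S_3$-equivariant map $\kappa_N\colon U_{p-N}\to\cO_L/p$ with the following property. If an $\F_p$-linear combination of the $V_N(s)$, $s\in\Sigma$, has its first $N-1$ entries zero, then its last entry lies in the image of $\kappa_N$. In particular, the vectors $(k^3,k\rho,T_1,T_2)$ for $s\in\Sigma$ span a proper subspace of $\F_p^4$.
\end{lemma}

\begin{proof}
Let $R_t$ be the set of $p$th roots of $t$, let $I$ be the augmentation ideal of $\F_p[\mu_p]$, and put $\Log_t=(\F_p[R_t]/I^N)(1)$. This is the $(N-1)$th symmetric power of the Kummer extension of $t$, twisted once. Its graded pieces are $\F_p(n)$ for $1\le n\le N$. By Shapiro's lemma, the elements $1-x$ with $x\in R_t$ define a class $c_t\in H^1(L,\Log_t)$.

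Let $t=t(s)$ with $s\in\Sigma$. All valuations of $t$ and $1-t$ are divisible by $p$. At a place not above $p$, the valuations of the $1-x$ are therefore all divisible by $p$, or all equal. Since $\sum_x[x]$ vanishes in $\Log_t$, the class $c_t$ is unramified outside $p$.

At $w\mid p$, the same construction with $p^r$th roots lifts $c_t$ to $\Z_p$ coefficients, and the lift is the \'etale polylogarithm \cite{NW}. The Fontaine--Laffaille module $\mathcal M$ of the lift of $\Log_t$ has a basis $e_1,\dots,e_N$, in which $e_n\in\mathrm{Fil}^{-n}$ lifts the standard generator of the $n$th graded piece. By the comparison theorem for the unipotent fundamental group \cite{Kim}, the lift of $c_t$ is the Bloch--Kato exponential of $\sum\Li_n(t)e_n$, for a fixed choice of signs of the $e_n$.

Since $\mathrm{Fil}^0\mathcal M=0$, we have $H^1_f=\mathcal M$, and our class corresponds to $(1-\varphi)\sum\Li_n(t)e_n$ \cite[Lemma 4.5]{BK}. Reduce modulo $p$ and apply the inverse of the bijection $\operatorname{gr}\mathcal M/p\to\mathcal M/p$ given by $-p^n\varphi$ in degree $-n$. This gives an isomorphism $H^1_f(L_w,\Log_t)\cong\F_w^N$ which sends $c_t$ to $(p^{-n}\Li_n(t))_n$. By Fontaine--Laffaille theory it is functorial in the mod $p$ representation.

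By \eqref{kummer} there is a map $\Log_{t(s)}\to\Log_{t(1)}$ which is multiplication by $k^{N-n}$ on $\F_p(n)$. So each $s\in\Sigma$ gives a class in the one group $H^1(\cO_L[1/p],\Log_{t(1)})$, with local coordinates $(k^{N-n}p^{-n}\Li_n(t))_n$. This vector differs from $V_N(s)$ by a unipotent triangular matrix independent of $s$.

Since $p\nmid h_M$, each $H^1(\cO_L[1/p],\F_p(n))$ injects into $\prod_wH^1(L_w,\F_p(n))$. Also $H^0(L_w,\F_p(n))=0$. Going down the filtration, we find that a class whose first $N-1$ local coordinates vanish comes from $H^1(\cO_L[1/p],\F_p(N))=U_{p-N}$. We take $\kappa_N$ to be the local coordinate on this group.

For the last assertion, take a combination in which $k^3$ and $k\rho$ both cancel. The corresponding combination of the $T_1\theta+T_2\theta^2$ lies in the image of the $\iota$-invariants of $U'_{p-3}$, which form a line.
\end{proof}

\begin{lemma}\label{slope}
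Let $p=13$. If $\sqrt{-3}\,(F_0+F_1\theta+F_2\theta^2)$ lies in the image of $\kappa_4$, then $F_2=5F_1$.
\end{lemma}

\begin{proof}
A local unit in the $\chi^9$-component has logarithm $\phi\cdot(\zeta-1)^9$ up to higher order terms, for some $\phi\in\F_w$. We first check that $\phi$ is a fixed multiple of the local coordinate above. If $t=x^p$ with $x$ a root of unity in $L_w$, then $\Log_t$ splits. The last component of $c_t$ is, up to a constant, the class of $\prod_a(1-\zeta^ax)^{a^3}$. Its $\phi$ is a constant times $(x\,d/dx)^9\log(1-x)\equiv\li_4(\bar t)$, as required. These values span $\F_w$: this follows from $\li_4(-\omega)=5\sqrt{-3}$ and the two columns with $k=0$ in the table for $p=13$ below.

The element $\varepsilon$ of Section \ref{S:units} is real, so $\iota$ acts on $\varepsilon_9'$ by $-1$. By \eqref{lead} and the appendix, $\kappa_4(\varepsilon_9')$ is a nonzero multiple of $\sqrt{-3}\,(9\theta+6\theta^2)$. The $(-1)$-eigenspace of $\iota$ in $U_9'$ is a line, and $6=5\cdot9$ in $\F_{13}$.
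\end{proof}

\begin{proof}[Proof of Proposition \ref{sieve}]
For the residues in Proposition \ref{modular}, formula \eqref{k} determines $k$, except when $p=13$ and $s\equiv12$. So we must treat this class and the classes not containing $1$, $-1$ or $-\frac12$. In the tables, computed from \eqref{k} and \eqref{finite}, these classes are to the right of the second bar and the four known points are to its left.

For each $p$, the known points span the hyperplane $\Phi=0$ in the space of vectors $(k^3,k\rho,T_1,T_2)$. By Lemma \ref{relation}, $\Phi$ therefore vanishes on all of $\Sigma$.

For $p=11$ we have $\Phi=7k^3+9k\rho+6T_1+T_2$:
\[
\begin{array}{c|cccc|cccc}
s&1&-1&-1/2&-4/5&2&6&7&9\\\hline
k&1&8&9&3&4&8&9&3\\
\rho&6&2&10&8&6&4&3&3\\
T_1&2&0&1&0&7&10&7&2\\
T_2&4&1&10&2&1&2&7&5\\
\Phi&0&0&0&0&3&7&5&1
\end{array}
\]
For $p=17$ we have $\Phi=13k^3-k\rho+T_1+T_2$:
\[
\begin{array}{c|cccc|cccccc}
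s&1&-1&-1/2&-4/5&4&5&10&11&13&14\\\hline
k&1&14&15&9&5&6&11&16&4&14\\
\rho&1&2&1&13&7&8&11&13&6&11\\
T_1&5&4&3&10&16&8&5&14&12&16\\
T_2&0&1&14&14&10&2&3&8&3&2\\
\Phi&0&0&0&0&1&16&3&5&7&6
\end{array}
\]
For $p=19$ we have $\Phi=11k^3-k\rho+T_1$:
\[
\begin{array}{c|cccc|ccccccc}
s&1&-1&-1/2&-4/5&7&8&10&11&12&13&15\\\hline
k&1&16&17&11&8&12&10&16&4&10&14\\
\rho&11&3&2&2&5&14&0&4&12&1&10\\
T_1&0&3&8&11&9&5&7&7&16&7&6\\
T_2&2&13&11&11&10&9&4&12&5&8&1\\
\Phi&0&0&0&0&15&16&6&7&7&15&11
\end{array}
\]
This settles these three primes. For $p=13$ we have $\Phi=3k\rho+T_2$, and $T_0=11$ in every column:
\[
\begin{array}{c|cccc|ccccccc}
s&1&-1&-1/2&-4/5&2&3&9&4&5&10&12\\\hline
k&1&10&11&5&12&11&11&0&5&0&k\\
\rho&2&4&5&9&6&3&1&4&10&4&4\\
T_1&10&7&8&4&4&4&12&10&6&12&4-k\\
T_2&7&10&4&8&10&0&3&0&6&0&k\\
\Phi&0&0&0&0&5&8&10&0&0&0&0\\\hline
F_1&6&7&0&0&&&&6&0&2&5+8k\\
F_2&10&5&5&0&&&&7&4&8&11+2k
\end{array}
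\]
Four classes survive, so we pass to $N=4$. In the columns with $\Phi=0$, the first three entries of $V_4$ are a linear function of $(k^4,k^2\rho,kT_1,k)$. The known points give a basis of this copy of $\F_{13}^4$, and they satisfy $\Psi=0$, where
\[
\Psi=F_2-5F_1+7k^4+9k^2\rho+11kT_1+2k .
\]
By Lemmas \ref{relation} and \ref{slope}, our $s$ also satisfies $\Psi=0$. For $s\equiv4,5,10$ we find $\Psi=3,1,11$. For $s\equiv12$ we find
\[
\Psi=7(k-1)(k-4)(k-10)(k-11).
\]

Since $k(-1)=10$, it remains to exclude $s\equiv12$ with $k\in\{1,4,11\}$. Here $E'$ is 864b1, and $|a_{157}(E')|=14$. So $157\nmid z$ by \eqref{trace}. Reduce modulo the prime of $L$ above $157$ at which $\omega\mapsto12$ and $\theta\mapsto136$. Then $t(1)\mapsto45$, and \eqref{kummer} gives
\[
t^{12}=45^{12k},\qquad(1-t)^{12}=44^{12k}\qquad\text{in }\F_{157}.
\]
For $k=4$ there is no solution. For $k=1$ the solutions are $t=45$ and $t=-43$, with $|a_{157}(E)|=2$ and $6$. For $k=11$ the only solution is $t=40$, with $|a_{157}(E)|=2$. Each of these contradicts \eqref{trace}.
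\end{proof}

\section*{Appendix: Expanding the elliptic units}

We compute the coefficients of $\theta$ and $\theta^2$ in $c_{n_0}$ from \eqref{lead}, modulo $p$. We may replace $\cA$ by any model $Y^2=X^3+d$ with $d$ a unit, and take $f=X^3-de$. This multiplies $c_{n_0}$ by a unit scalar.

For $p=11$ and $17$ take $d=-7$ and write $X=Z^{-2}\sum x_mZ^{6m}$. Then $x_0=x_1=1$ and
\[
(6m+1)(m-1)x_m=\sum_{j=1}^{m-1}x_jx_{m-j}.
\]
When $p$ divides the factor on the left, one finds $x_m$ from $X(\sqrt{-3}\,Z)=-(X^3+4d)/3X^2$ instead. As a series in $Z^6$, the function $Z^6X^3$ has coefficients
\begin{align*}
p=11:&\quad1,3,10,9,0,10,0,2,0,7,0;\\
p=17:&\quad1,3,15,14,15,2,0,15,2,0,13,9,0,2,3,0,9,10,12,14,0,2,3,0,14.
\end{align*}
We tabulate the coefficient of $Z^{(p+1)i}$ in $\frac16Z\frac d{dZ}\log f$.

For $p=13$ and $19$, the function $f$ is invariant under $\mu_6$, so it is enough to let $b$ run through representatives of $\F_p^*/\mu_6$. We tabulate the coefficient of $Z^i$ in $Z\frac d{dZ}\sum_b\log f(bP_2+Z/b)$. The expansions are obtained from $X'=2Y$ and $Y'=3X^2$.

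For $p=13$, let $r^2=2$ and take $d=7r$, $P_2=(9+12r,\,6+4r)$ and $b=1,2$. The coefficients of $X^3$ at $P_2+Z$ are
\[
3+2r,\ \ 5+5r,\ \ 3+5r,\ \ 12+3r,\ \ 12+11r,\ \ 5+5r,\ \ 2r,\ \ 2r,\ \ 6+8r,\ \ 11+3r.
\]
The term $b=2$ of the logarithmic derivative is the conjugate of the term $b=1$ under $r\mapsto-r$.

For $p=19$ take $d=10$, $P_2=(1,7)$ and $b=1,2,4$. The coefficients of $X^3$ at $bP_2+Z$ are
\begin{align*}
b=1:&\quad1,4,8,2,0,2,1,6,1,15;\\
b=2:&\quad7,10,9,18,18,4,14,12,13,0;\\
b=4:&\quad18,18,15,15,14,2,4,6,13,8.
\end{align*}

The resulting coefficients of $(\theta,\theta^2)$ are as follows.
\[
\begin{array}{c|cccccccc}
p\backslash i&2&3&4&5&6&7&8&9\\\hline
11&(3,2)&(2,10)&(9,5)&(9,8)\\
13&(5,6)&(4,0)&(1,5)&(0,4)&(1,11)&(6,1)&(0,11)&(9,6)\\
17&(16,13)&(4,13)&(12,13)&(3,7)&(2,0)&(9,7)&(10,6)\\
19&(17,2)&(0,1)&(3,3)&(15,12)&(6,17)&(11,12)&(15,8)&(4,6)
\end{array}
\]

The tables of this paper admit two independent checks for each $p$. First, the four known points do lie on a hyperplane, as Lemma \ref{relation} requires. Second, the pair in the column $i=3$ above, taken as $(T_1,T_2)$ with $k=0$, is a zero of $\Phi$, as the duality between $U_3$ and $U_{p-3}$ predicts.

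\end{document}
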